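\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the limit theorems for branching processes in random
environment dying out at a given moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be the extinction time of a critical fractional-linear branching
process $Z$ in random environment, with associated random walk $S$.
B\"oinghoff, Dyakonova, Kersting and Vatutin showed that
$\PP(T=n+1)\sim cn^{-3/2}$ and that, given $T=n+1$, the size $Z_n$ has a proper
limit law, while $Z_{[nt]}e^{-S_{[nt]}}$ tends to a positive random constant.
We give a short proof of these results. One explicit tilting of the
environment replaces the conditioned random walks and the decomposition at the
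minimum used in the original argument.
\end{abstract}

{\small \emph{Key words and phrases.} Branching process, random environment,
extinction time, Spitzer's identity, functional limit theorem\newline
\emph{MSC subject classifications.} Primary 60J80, Secondary 60G50, 60F17}

\section{Introduction and main results}

We work with the branching process in random environment (BPRE) of Smith and
Wilkinson \cite{SW}. The environment $\Pi=(f_1,f_2,\ldots)$ consists of
independent copies of a random probability generating function $f$. The process
starts from $Z_0=1$. Given $\Pi$, the particles of generation $n-1$ reproduce
independently according to $f_n$, and $Z_n$ is the total number of their
children. The probability $\PP$ averages over both environment and
reproduction. Put
\[
X_n:=\log f_n'(1),\qquad \eta_n:=\frac{f_n''(1)}{2f_n'(1)^2},\qquad
S_0:=0,\qquad S_n:=X_1+\cdots+X_n,
\]
and write $X,\eta$ for the corresponding characteristics of $f$. The extinction
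time is $T:=\min\{n:Z_n=0\}$. The offspring laws are fractional-linear:
\begin{equation}\label{LF}
\frac1{1-f(s)}=\frac{e^{-X}}{1-s}+\eta,\qquad 0\le s<1 .
\end{equation}

For a centered walk with finite variance, the order $n^{-3/2}$ of $\PP(T=n)$ was
found by Vatutin and Dyakonova \cite{VD}. Vatutin and Wachtel \cite{VW} studied
walks with infinite variance, where a huge population is destroyed in one step,
and Vatutin and Kyprianou \cite{VK} treated the quenched problem. The two limit
theorems below are due to B\"oinghoff, Dyakonova, Kersting and Vatutin
\cite{BDKV}. Our aim is to prove them more simply.

Condition (\ref{LF}) is not repeated among the numbered assumptions of
\cite{BDKV}, but it is the setting of that paper: both proofs there rest on the
resulting formula for iterates (Lemma 7 of the arXiv version). We likewise assume
(\ref{LF}) throughout and make no claim about other offspring laws. The remaining
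hypotheses are as follows.

\medskip
\textbf{Assumption A1.} For some $\chi\in(0,1/2)$, almost surely
$\chi\le f(0)\le1-\chi$ and $\eta\ge\chi$.

\textbf{Assumption A2.} $\EE X=0$, $\sigma^2:=\EE X^2\in(0,\infty)$, and $X$ is
non-lattice, that is, not concentrated on any set $a+h\mathbb Z$.
\medskip

A third assumption in \cite{BDKV}, a logarithmic moment condition on the
standardized second moment of the offspring law, will not be needed.

\begin{theorem}\label{T1}
Assume A1 and A2. There is $c\in(0,\infty)$ such that, as $n\to\infty$,
\[
\PP(T=n+1)\sim cn^{-3/2}\qquad\text{and}\qquad
\mathcal L(Z_n\,|\,T=n+1)\to\mathcal L(Y)
\]
weakly. Here $Y$ is a.s.\ finite and takes each of the values $1,2,\ldots$ with
positive probability.
\end{theorem}

\begin{theorem}\label{T2}
Assume A1 and A2. There is a random variable $W$ with $0<W<\infty$ a.s.\ such
that, for every $\delta\in(0,1/2)$, as $n\to\infty$,
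\[
\mathcal L\big(Z_{[nt]}e^{-S_{[nt]}},\ t\in[\delta,1-\delta]\ \big|\ T=n+1\big)
\Rightarrow\mathcal L\big(W_t,\ t\in[\delta,1-\delta]\big)
\]
in the Skorokhod space $D[\delta,1-\delta]$, where $W_t=W$ for all $t$.
\end{theorem}

The proofs in \cite{BDKV} split the walk at the time of its minimum and treat
early, intermediate and late minima separately. They rely on the limit theorems
of \cite{ABKV} for two Doob transforms of the walk, which build on \cite{AGKV}.
We use none of these results. Instead we tilt the environment by
\[
w_n:=e^{2L_n-S_n},\qquad L_n:=\min(S_0,\ldots,S_n).
\]
Spitzer's identity gives a limit law for $(L_n,S_n)$ under the tilted measure.
One pointwise inequality shows that intermediate generations contribute little
to $\sum_ie^{-S_i}$. The finitely many generations near the two ends are handled
by conditioning on them. Since $\PP(T=n+1\,|\,\Pi)/w_n$ is bounded, both theorems
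then follow by taking limits of expectations of bounded continuous functions.

Several ingredients are borrowed. The weight $w_n$ occurs as an upper bound in
\cite{VW} and \cite{BDKV}, and \cite{VW} estimates its mean by Spitzer's
identity. Cutting the walk into three blocks, as in Lemma \ref{upper}, is
standard; see \cite[Section 2.1]{ABKV}. The route from a factorization identity
and the local limit theorem to Laplace transforms, as in Lemma \ref{limit},
follows \cite{Hi,ABKV}, and differentiated identities are used in \cite{VW2}.
Approximation of an exponential functional by its first and last terms appears
in \cite{LP,Xu}. The martingale maximal inequality plays the same role here as
in \cite{ABKV,BDKV}. The simplification comes from making $w_n$ the density of
a reference measure and carrying out the whole argument under that measure.

\section{Auxiliary results on the random walk}

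Only A2 is used in this section. The letter $C$ denotes positive constants that
may depend on the law of $f$ and on fixed parameters $\theta,\alpha,\beta$, but
not on $n,k,i,x$. Put
\[
U_n:=-L_n\ge0,\qquad V_n:=S_n-L_n\ge0,
\]
so that $S_n=V_n-U_n$ and $w_n=e^{-U_n-V_n}$. For $\alpha,\beta>0$ let
\[
\gamma_n:=\EE e^{-\alpha U_n-\beta V_n},\qquad
c_n:=\EE e^{-\alpha S_n^--\beta S_n^+}.
\]
We quote three classical facts.

\emph{Spitzer's identity} (\cite{Sp}, \cite[Theorem 8.9.3]{BGT}). For $|z|<1$,
\begin{equation}\label{Spitzer}
\sum_{n\ge0}\gamma_nz^n=\exp\sum_{n\ge1}\frac{c_n}{n}z^n .
\end{equation}

\emph{Stone's local limit theorem} \cite{St}. For each $h>0$, uniformly in $x$,
\[
\sigma\sqrt{2\pi n}\;\PP(x<S_n\le x+h)=he^{-x^2/(2n\sigma^2)}+o(1).
\]
Summing over intervals of length $h$, we get for $\theta>0$
\begin{equation}\label{Stone}
\sup_x\EE e^{-\theta|x+S_n|}\le\frac C{\sqrt n},\qquad
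\sqrt n\,c_n\to\frac{\alpha^{-1}+\beta^{-1}}{\sigma\sqrt{2\pi}} .
\end{equation}

\emph{Kozlov's estimate} (\cite{Ko}; see also \cite[Lemma 2.1]{AGKV}). For
$x\ge0$ and $n\ge1$,
\begin{equation}\label{Kozlov}
\PP(U_n\le x)\le\frac{C(1+x)}{\sqrt n},\qquad
\PP(V_n\le x)\le\frac{C(1+x)}{\sqrt n}.
\end{equation}
The second bound is the first one for $-S$, since $V_n$ has the law of
$\max_{0\le j\le n}S_j$.

\begin{lemma}\label{upper}
For $\theta>0$, $x\in\mathbb R$ and $n\ge0$,
\[
\EE e^{-\theta(|x-U_n|+V_n)}\le C(1+|x|)(n+1)^{-3/2}.
\]
\end{lemma}

\textbf{Proof.} We may take $n\ge3$. Let $l:=[n/3]$ and
$\tilde V:=\max_{0\le j\le l}(S_n-S_{n-j})\le V_n$. The quantity $|x-U_n|+V_n$
is at least $|x+S_n|$, and also at least $(U_l-|x|)^++\tilde V$. Hence the
expectation is at most
\[
\EE\big[e^{-\theta|x+S_n|/2}\;e^{-\theta(U_l-|x|)^+/2}\;e^{-\theta\tilde V/2}\big].
\]
Only the first factor involves $X_{l+1},\ldots,X_{n-l}$. By (\ref{Stone}),
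integrating out these variables bounds it by $Cn^{-1/2}$. The other two factors
are independent, and $\tilde V$ has the law of $V_l$. Integration by parts and
(\ref{Kozlov}) bound their means by $C(1+|x|)n^{-1/2}$ and $Cn^{-1/2}$. \eop

Let $\PP_n$ be the probability measure with density $w_n/\EE w_n$ with respect
to $\PP$, and let $\EE_n$ be its expectation.

\begin{lemma}\label{limit}
We have $\EE w_n\sim Kn^{-3/2}$ with $K\in(0,\infty)$. Under $\PP_n$ the law of
$(U_n,V_n)$ converges weakly to a probability measure $\nu$ on $[0,\infty)^2$.
\end{lemma}

\textbf{Proof.} Differentiating (\ref{Spitzer}) and comparing coefficients gives
\[
n^{3/2}\gamma_n=\sum_{j=0}^{n-1}\gamma_j\,\sqrt n\,c_{n-j}.
\]
By Lemma \ref{upper} with $x=0$, $\gamma_j\le C(j+1)^{-3/2}$. By (\ref{Stone}),
$c_j\le Cj^{-1/2}$. So the terms with $j>n/2$ add up to $O(n^{-1/2})$, and
dominated convergence applies to the others:
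\[
n^{3/2}\gamma_n\to\Gamma(\alpha,\beta):=
\frac{\alpha^{-1}+\beta^{-1}}{\sigma\sqrt{2\pi}}\sum_{j\ge0}\gamma_j\in(0,\infty).
\]
Take $K:=\Gamma(1,1)$. For $p,q\ge0$ we obtain
$\EE_ne^{-pU_n-qV_n}\to\Gamma(1+p,1+q)/K$. By monotone convergence this limit
tends to $1$ as $p,q\downarrow0$, so the continuity theorem for Laplace
transforms applies. \eop

\begin{lemma}\label{middle}
For $1\le k\le n/2$ let $\Sigma_{k,n}:=\sum_{i=k}^{n-k}e^{-S_i}$. Then
$\EE_n\sqrt{\Sigma_{k,n}}\le Ck^{-1/2}$.
\end{lemma}

\textbf{Proof.} Fix $i$, and let $U',V'$ be defined like $U_{n-i},V_{n-i}$ from
the increments $X_{i+1},\ldots,X_n$. Then $S_n=S_i-U'+V'$. Since $L_n\le-U_i$
and $L_n\le S_i-U'$, we have $2L_n\le-\frac34U_i+\frac54(S_i-U')$. Therefore
\[
2L_n-S_n-\tfrac12S_i\le-\tfrac34U_i-\tfrac14S_i-\tfrac14U'-V'
\le-\tfrac14(U_i+V_i)-\tfrac14(U'+V').
\]
The two brackets on the right are independent, so Lemma \ref{upper} gives
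\[
\EE[w_ne^{-S_i/2}]\le Ci^{-3/2}(n-i)^{-3/2}.
\]
The sum of these bounds over $k\le i\le n-k$ is at most $Cn^{-3/2}k^{-1/2}$.
Now use $\sqrt{\Sigma_{k,n}}\le\sum_{i=k}^{n-k}e^{-S_i/2}$ and divide by
$\EE w_n$, which is of order $n^{-3/2}$ by Lemma \ref{limit}. \eop

\section{Discrete limit distribution}

Write $f_{k,n}:=f_{k+1}\circ\cdots\circ f_n$, so that
$\EE[s^{Z_n}|\Pi]=f_{0,n}(s)$, and put
\[
a_n:=e^{-S_n},\qquad b_n:=\sum_{i=0}^{n-1}\eta_{i+1}a_i,\qquad r_n:=a_n+b_n .
\]
Induction on (\ref{LF}) gives the familiar formula
\begin{equation}\label{iter}
\frac1{1-f_{0,n}(s)}=\frac{a_n}{1-s}+b_n=r_n+\frac{a_ns}{1-s}.
\end{equation}
Taking $s=f_{n+1}(0)$ and using A1, we get
\begin{equation}\label{incr}
0\le r_{n+1}-r_n=\frac{a_nf_{n+1}(0)}{1-f_{n+1}(0)}\le\rho a_n,
\qquad\rho:=\frac{1-\chi}{\chi}.
\end{equation}
In particular $r_n\ge r_i\ge a_i$ for $i\le n$. Thus, for $n\ge1$,
\begin{equation}\label{lower}
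r_n\ge e^{-L_n}\ge1,\qquad r_n-a_n\ge\eta_1\ge\chi .
\end{equation}
Note also that $e^X\ge1-f(0)\ge\chi$. From now on $m:=[n/2]$.

\begin{lemma}\label{joint}
Under $\PP_n$ the vector
\[
\Xi_n:=(L_n,\ S_n,\ r_m,\ r_n-r_m,\ r_{n+1}-r_m)
\]
converges in distribution to a random vector $(L^*,S^*,R,D,D')$ in $\mathbb R^5$.
\end{lemma}

\textbf{Proof.} Fix $k\ge1$ and let $n>2k$. We first prove convergence of
\[
\Xi_{n,k}:=(L_n,\ S_n,\ r_k,\ r_n-r_{n-k},\ r_{n+1}-r_{n-k}).
\]
Let $\omega:=(f_1,\ldots,f_k,f_{n-k+1},\ldots,f_{n+1})$. Its law $\mu$ under
$\PP$ does not depend on $n$. Define $U',V'$ like $U_{n-2k},V_{n-2k}$ from the
increments $X_{k+1},\ldots,X_{n-k}$. Under $\PP$ they are independent of
$\omega$. Let $S''$ and $L''$ be the endpoint and the minimum of the walk
$(S_{n-k+j}-S_{n-k})_{0\le j\le k}$. Then
\begin{gather*}
S_{n-k}=S_k-U'+V',\qquad S_n=S_{n-k}+S'',\\
L_n=\min(L_k,\ S_k-U',\ S_{n-k}+L'').
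\end{gather*}
Here $S_k,L_k,S'',L''$ are functions of $\omega$. By (\ref{incr}), so are $r_k$
and $e^{S_{n-k}}(r_j-r_{n-k})$ for $j=n,n+1$. Consequently
\[
\Xi_{n,k}=\Phi(\omega,U',V'),\qquad w_n=h(\omega,U',V')\,e^{-U'-V'},
\]
where $\Phi$ and $h$ do not depend on $n$ and are continuous in their last two
arguments. Moreover
\[
2L_n\le2\min(0,S_k-U')=S_k-U'-|S_k-U'|
\]
and $e^{-S''}\le\chi^{-k}$. These bounds hold for all values $u,v\ge0$ of $U',V'$
and give
\begin{equation}\label{dom}
h(\omega,u,v)\,e^{-u-v}\le\chi^{-k}e^{-|S_k-u|-v}.
\end{equation}
In particular $h\le\chi^{-k}e^{S_k}$, so $h$ is bounded for each fixed $\omega$.

For a bounded continuous function $g$, conditioning on $\omega$ yields
\[
\EE_ng(\Xi_{n,k})=\int\frac{\EE w_{n-2k}}{\EE w_n}\,
\EE_{n-2k}\big[(h\cdot g\circ\Phi)(\omega,U_{n-2k},V_{n-2k})\big]\,\mu(d\omega).
\]
By Lemma \ref{limit} the integrand converges for each $\omega$. By (\ref{dom})
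and Lemma \ref{upper} with $x=S_k$, its absolute value is at most a multiple of
$1+|S_k|$, uniformly in $n$. This bound is $\mu$-integrable, so
\[
\EE_ng(\Xi_{n,k})\to\iint g(\Phi)\,h\;d\nu\,d\mu .
\]
Thus $\Xi_{n,k}$ converges in distribution for every $k$.

By (\ref{incr}), the coordinates of $\Xi_n$ and $\Xi_{n,k}$ differ by at most
$r_{n-k}-r_k\le\rho\Sigma_{k,n}$. Lemma \ref{middle} and Markov's inequality give
$\PP_n(\Sigma_{k,n}>k^{-1/3})\le Ck^{-1/3}$. So the Prokhorov distance between
the laws of $\Xi_n$ and $\Xi_{n,k}$ under $\PP_n$ is at most $Ck^{-1/3}$ for all
$n>2k$. As $k$ is arbitrary, the laws of $\Xi_n$ form a Cauchy sequence in this
complete metric. \eop

\textbf{Proof of Theorem \ref{T1}.} Expanding (\ref{iter}) in powers of $s$, we
find for $j\ge1$
\[
\PP(Z_n=j\,|\,\Pi)=\frac{a_n}{r_n^2}\Big(1-\frac{a_n}{r_n}\Big)^{j-1}
=w_n\cdot\Big(\frac{e^{-L_n}}{r_n}\Big)^2\Big(1-\frac{a_n}{r_n}\Big)^{j-1}.
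\]
The factor multiplying $w_n$ is a continuous function of $\Xi_n$, with values in
$(0,1]$, on the closed set described by (\ref{lower}). Hence Lemmas \ref{limit}
and \ref{joint} give
\[
n^{3/2}\PP(Z_n=j)\to p_j>0,\qquad n^{3/2}\PP(Z_n=j)\le n^{3/2}\EE w_n\le C .
\]
Since $f_{n+1}$ is independent of $Z_n$,
\[
\PP(Z_n=j,\,T=n+1)=\PP(Z_n=j)\,\EE[f(0)^j],
\]
and $\chi^j\le\EE[f(0)^j]\le(1-\chi)^j$ by A1. Summing over $j$ with dominated
convergence, we obtain both assertions, with
\[
c=\sum_{j\ge1}p_j\,\EE[f(0)^j],\qquad \PP(Y=j)=c^{-1}p_j\,\EE[f(0)^j].
\]
\eop

\section{Functional limit theorem}

Put $M_i:=Z_ie^{-S_i}$. By (\ref{iter})--(\ref{lower}),
\begin{equation}\label{dens}
\PP(T=n+1\,|\,\Pi)=\frac1{r_n}-\frac1{r_{n+1}}\le\frac{\rho a_n}{r_n^2}\le\rho w_n .
\end{equation}
For any bounded random variable $F$, Lemma \ref{limit} and Theorem \ref{T1} give
\begin{equation}\label{transfer}
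\EE[F\,|\,T=n+1]=\Big(\frac Kc+o(1)\Big)\,
\EE_n\Big[\frac{\EE[F;\,T=n+1\,|\,\Pi]}{w_n}\Big],
\end{equation}
where the $o(1)$ does not depend on $F$.

\begin{lemma}\label{onedim}
The laws $\mathcal L(M_m\,|\,T=n+1)$ converge weakly to the law of a random
variable $W$ with $0<W<\infty$ a.s.
\end{lemma}

\textbf{Proof.} Let $l>m$ and $q:=f_{m,l}(0)$. Since $f_{0,l}(0)=f_{0,m}(q)$,
formula (\ref{iter}) gives $a_mq/(1-q)=r_l-r_m$. Using (\ref{iter}) again, we get
for $0<s\le1$ and $u:=(1-s)/a_m$
\[
\EE[s^{Z_m};\,T\le l\,|\,\Pi]=f_{0,m}(sq)=1-H(s,u,r_m,r_l-r_m),
\]
where
\[
H(s,u,r,d):=\Big(r+\frac{sd}{1+ud}\Big)^{-1}
\]
is continuous for $s,u,d\ge0$ and $r\ge1$. Fix $\lambda\ge0$, take
$s=e^{-\lambda a_m}$, and subtract the case $l=n$ from the case $l=n+1$:
\[
\frac{\EE[e^{-\lambda M_m};\,T=n+1\,|\,\Pi]}{w_n}
=\frac{H(s,u,r_m,r_n-r_m)-H(s,u,r_m,r_{n+1}-r_m)}{w_n}.
\]
By (\ref{dens}) this variable lies in $[0,\rho]$. Since $a_m\le\Sigma_{m,n}$,
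Lemma \ref{middle} shows that $s\to1$ and $u\to\lambda$ in $\PP_n$-probability.
By Lemma \ref{joint} the variable therefore converges in distribution under
$\PP_n$ to
\[
G(\lambda):=e^{S^*-2L^*}\big(H(1,\lambda,R,D)-H(1,\lambda,R,D')\big)\in[0,\rho].
\]
Now (\ref{transfer}) gives
\[
\EE[e^{-\lambda M_m}\,|\,T=n+1]\to\psi(\lambda):=\frac Kc\,\EE G(\lambda),
\qquad\lambda\ge0 .
\]
The function $G$ is continuous on $[0,\infty)$. It vanishes at infinity, because
both values of $H$ tend to $1/R$. By bounded convergence, $\psi(0+)=\psi(0)=1$
and $\psi(\infty)=0$. So $\psi$ is the Laplace transform of a probability law on
$(0,\infty)$, and the continuity theorem applies. \eop

\textbf{Proof of Theorem \ref{T2}.} Let $k:=[\delta n]$, fix $\varepsilon>0$,
and put
\[
A_n:=\Big\{\max_{k\le i\le n-k}|M_i-M_k|>\varepsilon\Big\}.
\]
Given $\Pi$, the sequence $(M_i)$ is a martingale, and differentiating
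$f_{0,i}$ in (\ref{iter}) gives $\EE[M_i^2|\Pi]=2r_i-a_i$. By Doob's inequality
and (\ref{incr}),
\[
\varepsilon^2\,\PP(A_n|\Pi)\le2(r_{n-k}-r_k)+a_k\le(2\rho+1)\Sigma_{k,n}.
\]
Combining this with (\ref{dens}) and (\ref{transfer}), we obtain for large $n$
\[
\PP(A_n\,|\,T=n+1)\le C\,\EE_n\min\Big(\frac{\Sigma_{k,n}}{\varepsilon^2w_n},\,1\Big).
\]
Under $\PP_n$, the variables $1/w_n=e^{U_n+V_n}$ are tight by Lemma \ref{limit},
and $\Sigma_{k,n}\to0$ in probability by Lemma \ref{middle}. Hence the
right-hand side tends to zero.

The interval $[k,n-k]$ contains $m$ and every $[nt]$ with
$\delta\le t\le1-\delta$. Therefore
\[
\PP\Big(\sup_{\delta\le t\le1-\delta}|M_{[nt]}-M_m|>2\varepsilon\ \Big|\ T=n+1\Big)\to0 .
\]
By Lemma \ref{onedim}, the constant path with value $M_m$ converges in
conditional law to the constant path with value $W$. The Skorokhod distance does
not exceed the uniform distance, so $(M_{[nt]})$ has the same limit. \eop

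\end{document}
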